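\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Ew}{\mathcal{E}_w}
\newcommand{\XM}{X_{\mathsf M}}
\newcommand{\XP}{X_{Q,\mathbf P}}
\newcommand{\layer}[1]{\par\smallskip\noindent\emph{#1}}

\title{Two-Dimensional Sofic Shifts: Ruling Out Transitive and Computable Covers via Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the hidden layer of a two-dimensional tiling system can be forced to behave much worse than the pictures it describes.
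First, we construct a strongly irreducible sofic shift that has no topologically transitive cover of finite type. Thus Fischer's theorem on irreducible covers fails in the plane.
Second, we answer a question of Barbieri and Carrasco-Vargas by constructing a zero-entropy sofic shift that has a computable configuration, while every configuration of every finite-type cover computes a completion of Peano arithmetic. We also determine exactly which sets of Muchnik degrees the covers of a sofic shift can have.
Both constructions combine a bound on the communication across the boundary of a square with a diagonalization against all tile sets.
\end{abstract}

\section{Introduction}

This paper is about the witnesses used by two-dimensional tiling systems. Such a system accepts a picture by guessing a hidden layer that satisfies local constraints. Many different systems describe the same set of pictures, and we ask how well behaved the hidden layer can be if we choose the best of them.

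In dimension one, finite automata can be determinized and minimized. The result is a canonical hidden layer, which inherits the good properties of the language. For finite pictures this is no longer so: some recognizable picture languages are inherently ambiguous~\cite{AGMR}. Callard, Romashchenko, Terrier and Vanier~\cite{CRTV} recently used communication complexity to prove that the unambiguous ones are not closed under complement. They proposed trying such methods on \emph{sofic shifts}, the analogue of recognizable languages for pictures that fill the plane.

We follow this proposal for two properties, recurrence and computability. For each of them we build a sofic shift that has the property, although no hidden layer for it does.

\subsection{Sofic shifts and their covers: the formal definitions}

A \emph{configuration} over a finite alphabet $A$ is an element of $A^{\Z^2}$. A \emph{pattern} is a map from a finite subset of $\Z^2$ to $A$. Distances in $\Z^2$ are measured in the maximum norm, and intervals are intervals of integers.

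\begin{definition}[shifts and covers]
A \emph{shift} is the set of all configurations that avoid a given family of patterns. It is \emph{of finite type} (an SFT) if the family can be chosen finite. A \emph{cover} of a shift $X$ is an SFT $Y$ together with a continuous, shift-commuting surjection $\pi\colon Y\to X$. A shift that has a cover is \emph{sofic}.
\end{definition}

The \emph{language} of a shift is the set of patterns that occur in its configurations. The shift has \emph{zero entropy} if its language contains $2^{o(n^2)}$ patterns on $[0,n)^2$.

\begin{definition}[recurrence]
A shift $X$ is \emph{transitive} if any two patterns of its language occur in a common configuration of $X$. It is \emph{strongly irreducible} with gap $k$ if, for all sets $E,F\subset\Z^2$ at distance at least $k$ and all $x,x'\in X$, some configuration of $X$ agrees with $x$ on $E$ and with $x'$ on $F$. A pattern of the language is \emph{wandering} if no configuration of $X$ contains it at two different positions.
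\end{definition}

Strong irreducibility implies block gluing, which implies topological mixing, which implies transitivity. A shift with a wandering pattern has neither dense periodic points nor an invariant probability measure of full support.

A \emph{$\Pi^0_1$ class} is the complement in $\{0,1\}^\N$ of a computably enumerable union of cylinders. After a computable recoding, every sofic shift is a $\Pi^0_1$ class.

\begin{definition}[degrees]
Write $P\le_w Q$ if every element of $Q$ computes an element of $P$. The equivalence class $w(P)$ of $P$ is its \emph{Muchnik degree}. \emph{Medvedev degrees} are defined in the same way, except that one algorithm has to work for all elements of $Q$.
\end{definition}

The Muchnik degrees of nonempty $\Pi^0_1$ classes form a lattice $\Ew$, in which the disjoint union gives the meet and the product gives the join. Its least element $\mathbf 0$ is the degree of the classes with a computable member. Its greatest element $\mathbf 1$ is the degree of the class $\PA$ of complete consistent extensions of Peano arithmetic; see~\cite{SimpsonSurvey}.

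\begin{definition}[cover spectrum]
The \emph{cover spectrum} of a nonempty sofic shift $X$ is
\[
\Cov(X)=\{w(Y): Y\text{ is a cover of }X\}\subset\Ew .
\]
An \emph{effective filter} is a set $\{\mathbf d\in\Ew:\mathbf d\ge w(P_c)\text{ for some }c\}$, where $P_1\subset P_2\subset\cdots$ are nonempty and uniformly $\Pi^0_1$.
\end{definition}

\subsection{Brief survey of earlier work}

Every sofic shift on $\Z$ has a finite-to-one cover, and hence a cover of the same entropy~\cite{CovenPaul}. Fischer~\cite{Fischer} associated a canonical irreducible cover with every irreducible sofic shift. This cover is mixing when the shift is mixing; see~\cite{LindMarcus}.

Weiss asked whether covers of equal entropy also exist in higher dimensions; see~\cite{HM}. Desai~\cite{Desai} proved that the excess of entropy can be made arbitrarily small. Good covers are known for special families. Callard, Guillon, Paviet Salomon and Vanier~\cite{CGPV} obtained covers of equal entropy for many substitution-based shifts. Durand and Romashchenko~\cite{DR} obtained minimal covers for minimal effective one-dimensional shifts copied along columns. In the negative direction, T\"orm\"a~\cite{Torma} found countable sofic shifts without a countable cover.

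Hanf and Myers~\cite{Hanf,Myers} showed that a nonempty planar SFT may have no computable configuration. Simpson~\cite{Simpson} realized every Medvedev degree of a nonempty $\Pi^0_1$ class by a planar SFT. Barbieri and Carrasco-Vargas~\cite{BCV} developed this degree as a dynamical invariant. Like entropy, it cannot increase under factor maps.

Bounds on the information that crosses the boundary of a region are the usual tool for proving that a shift is \emph{not} sofic~\cite{KassMadden,GuillonJeandel,DestombesR}. Here we apply them to shifts that \emph{are} sofic, in order to constrain their covers.

\subsection{Two structural questions}

The first question asks whether the most basic consequence of Fischer's theorem survives in the plane. We are not aware of an earlier answer.

\begin{question}
Does every transitive sofic shift have a transitive cover? Does every mixing sofic shift have a mixing cover?
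\end{question}

The second one was posed for finitely generated groups, as a counterpart of Weiss's question.

\begin{question}[{\cite[Question~6.3]{BCV}}]
Does every sofic shift have a cover of the same Medvedev degree?
\end{question}

On $\Z^2$ both answers are negative. In the first case, even strong irreducibility of the shift does not give a transitive cover.

\begin{theorem}\label{th:rec}
There is a strongly irreducible sofic shift on $\Z^2$, with dense periodic points and a decidable language, none of whose covers is transitive. Moreover, each of its covers has a wandering pattern.
\end{theorem}

So a single example shows that none of the following passes from a sofic shift to a suitable cover: transitivity, mixing, block gluing, strong irreducibility, density of periodic points, and the existence of an invariant measure of full support.

In the second case, the Muchnik degree can jump from the bottom of $\Ew$ to the top.

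\begin{theorem}\label{th:comp}
There is a sofic shift on $\Z^2$, with zero entropy and a computable configuration, such that every configuration of every cover computes a member of $\PA$.
\end{theorem}

This shift has Medvedev degree zero, and none of its covers does. The theorem also gives a strong form of inherent ambiguity. In any cover, the preimages of a computable configuration form a nonempty $\Pi^0_1$ class without computable members, so there are continuum many of them.

We prove Theorem~\ref{th:comp} together with a complete description of cover spectra.

\begin{theorem}\label{th:class}
For $\mathbf a\in\Ew$ and $\mathcal F\subset\Ew$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some nonempty sofic shift $X$ on $\Z^2$ has $w(X)=\mathbf a$ and $\Cov(X)=\mathcal F$.
\item[(ii)] Some such shift has zero entropy.
\item[(iii)] $\mathcal F$ is an effective filter, and $\mathbf d\ge\mathbf a$ for all $\mathbf d\in\mathcal F$.
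\end{enumerate}
\end{theorem}

In particular, for any $\mathbf a\le\mathbf d$ in $\Ew$ there is a sofic shift of degree $\mathbf a$ whose simplest covers have degree $\mathbf d$. We do not address Weiss's question itself.

For Theorem~\ref{th:rec}, each finite square of a configuration has to report one bit stored near its corner. A machine decides which bit. It waits until a candidate cover has committed itself to transmitting that bit in all large squares, and then it asks for the next one. A transitive cover would have to make all these commitments, and together they exceed its capacity.

For Theorem~\ref{th:comp}, a configuration may display the passwords for all possible answers to a question, and so it does not need to know the right answer. A cover can check only boundedly many passwords. Its hidden layer therefore reveals a short list that contains the right answer.

Several ingredients come from earlier work. Replacing a square by the first tiling with the same boundary is the argument of Durand, Levin and Shen~\cite{DLS}. Computable patterns that are incompressible for all tile sets were used by Destombes and Romashchenko~\cite{DestombesR}. Recovering a sequence from lists of bounded size is a classical argument on bounded queries~\cite{BGGO}. Squares subject to computable constraints appear in Westrick's work~\cite{Westrick}. The new points are the waiting strategy and the use of incompressible passwords to extract information from an arbitrary cover.

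\medskip
Section~\ref{sec:tools} collects the tools. Section~\ref{sec:rec} proves Theorem~\ref{th:rec}, and Section~\ref{sec:comp}, which is independent of it, proves Theorems~\ref{th:comp} and~\ref{th:class}.

\section{Technical tools}\label{sec:tools}

\subsection{Tilings as communication protocols}

\begin{definition}[tile set]
A \emph{tile} over $A$ is a unit square with a color on each of its four edges and a \emph{label} in $A$. A \emph{tile set} $T$ is a finite set of tiles. A \emph{tiling} of $E\subset\Z^2$ places a tile of $T$ on each cell of $E$, so that adjacent tiles agree on their common edge. We write $Y_T$ for the SFT of tilings of the plane, and $\pi_T\colon Y_T\to A^{\Z^2}$ for the map that reads the labels.
\end{definition}

By the higher block recoding, every SFT with a continuous, shift-commuting map to $A^{\Z^2}$ is conjugate to a pair $(Y_T,\pi_T)$. A conjugacy preserves transitivity, the existence of wandering patterns, and the Turing degree of each configuration. It is therefore enough to consider covers of this form. We take colors to be integers, so that the tile sets over $A$ can be listed computably.

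The \emph{boundary word} of a tiling of an $N\times N$ square is the list of colors on its $4N$ outer edges. The next lemma is immediate from the definitions.

\begin{lemma}\label{lem:exchange}
Let $T$ be a tile set with at most $2^r$ colors.
\begin{enumerate}
\item[(a)] The tilings of an $N\times N$ square have at most $2^{4rN}$ different boundary words.
\item[(b)] Take $y\in Y_T$ and any family of pairwise disjoint squares. If we replace the content of each square by a tiling with the same boundary word, the result is again in $Y_T$.
\end{enumerate}
\end{lemma}

In terms of communication, Alice holds the labels inside a square and Bob holds those outside. The boundary word is the certificate of a nondeterministic protocol of cost $4rN$, and (b) is the rectangle property of this protocol.

\subsection{Computability in tilings}

We use three standard consequences of compactness.
\begin{itemize}
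\item It is semi-decidable that a finite tiling does not extend to the plane.
\item The projection of a $\Pi^0_1$ subset of $\{0,1\}^\N\times\{0,1\}^\N$ is a $\Pi^0_1$ class, uniformly.
\item Every member of a finite class that is $\Pi^0_1$ relative to an oracle $y$ is computable from $y$.
\end{itemize}
We also use the fact that the space-time diagram of a Turing machine is described by local rules, with one configuration of the machine on each row.

The two theorems below are needed only in Section~\ref{sec:comp}. A one-dimensional shift is \emph{effective} if it is defined by a computably enumerable set of forbidden words.

\begin{theorem}[Simpson~\cite{Simpson}, Miller~\cite{Miller}]\label{th:degrees}
Every nonempty $\Pi^0_1$ class has the same Medvedev degree, and hence the same Muchnik degree, as some SFT on $\Z^2$ and as some effective shift on $\Z$.
\end{theorem}

\begin{theorem}[\cite{AubrunSablik,DRS}]\label{th:sim}
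Let $S$ be an effective shift on $\Z$. The configurations on $\Z^2$ that are constant along columns and have their rows in $S$ form a sofic shift.
\end{theorem}

\section{Proof of the first main result}\label{sec:rec}

\subsection{Construction}

Let
\[
A=\{\mathrm{blank},\mathrm{white},\mathrm{red}\}\times\{0,1\}\times\{0,1\}.
\]
The three components are the \emph{shade}, the \emph{data bit} and the \emph{check bit} of a cell. A cell is \emph{filled} if its shade is not blank.

\begin{definition}[blocks]
Let $p\in\Z^2$ and $s\in\{1,2,\dots\}\cup\{\infty\}$. The set $p+[0,s)^2$ is a \emph{framed square} with \emph{corner} $p$ if all its cells are filled and the cells $p+(-1,j)$ and $p+(j,-1)$ are blank for $0\le j<s$. A \emph{block} is a framed square that is maximal among those with the same corner.
\end{definition}

Each filled cell whose left and lower neighbors are blank is the corner of exactly one block. Whether a finite square is a block depends only on the shades within distance $1$ of it.

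\begin{lemma}\label{lem:blocks}
Two different blocks of a configuration are disjoint, and no cell of one shares an edge with a cell of the other. In particular, there is at most one infinite block.
\end{lemma}

\begin{proof}
From any cell of a framed square, walk left as far as possible through filled cells, and then down as far as possible. The walk ends at the corner. Hence two blocks with a common cell are equal. Next, the left and lower neighbors of a cell of a block are blank or lie in that block, so they lie in no other block. Finally, any two sets $p+[0,\infty)^2$ intersect.
\end{proof}

We consider Turing machines $\mathsf M$ with tape cells $0,1,2,\dots$, a read-only input track, and two pebbles that the head can carry along. The head and both pebbles start on cell $0$. A machine that has finished its work idles forever.

Let $B=p+[0,s)^2$ be a finite block. Run $\mathsf M$ for $s-1$ steps, with the shades of the bottom row of $B$ as input. The head stays in $[0,s)$. If the pebbles end on cells $\alpha$ and $\beta$, we call $p+(\alpha,\beta)\in B$ the \emph{target} of $B$.

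\begin{definition}
$\XM$ is the set of configurations over $A$ in which every finite block $B$ satisfies
\begin{equation}\label{eq:parity}
\text{sum of the check bits of }B\;\equiv\;\text{data bit of the target of }B\pmod 2.
\end{equation}
\end{definition}

\paragraph{Fixing the machine.}
Let $T_1,T_2,\dots$ be a computable list in which every tile set over $A$ appears infinitely often. Fix $N\ge1$, put $G=[0,N)^2$, and let $g_1,\dots,g_{N^2}$ be the cells of $G$ in lexicographic order.

For $s>N$, an \emph{$s$-germ} is a $T_N$-tiling of $[-1,s)^2$ whose labels make $[0,s)^2$ a framed square, with a bottom row that starts with $N$ red cells and then a white one. We use the following terms.
\begin{itemize}
\item Two $s$-germs are \emph{siblings} if they have the same tiles outside $G$ and their labels differ only in data bits.
\item A germ is \emph{loose at} $g\in G$ if one of its siblings has a different data bit at $g$.
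\item A germ is \emph{extendable} if it extends to a tiling of the plane.
\end{itemize}
All neighbors of $G$ lie in $[-1,s)^2$, so siblings have the same boundary word on $G$. By Lemma~\ref{lem:exchange}, a germ can be replaced by any sibling in a tiling of the plane. For $1\le i\le N^2$, consider the statement
\begin{equation}
\text{for some $s>N$, no $s$-germ that is loose at $g_i$ is extendable.}\tag{$E_i$}
\end{equation}
There are finitely many $s$-germs for each $s$, and looseness is decidable. Hence $(E_i)$ is semi-decidable, uniformly in $N$ and $i$.

The machine $\mathsf M$ first finds the length $N$ of the initial run of red cells in its input. It ignores everything after the first cell that is not red, and it idles if $N=0$. Then, for $i=1,\dots,N^2$ in turn, it does two things:
\begin{enumerate}
\item it moves the pebbles to the two coordinates of $g_i$;
\item leaving them there, it runs a procedure that terminates if and only if $(E_i)$ holds.
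\end{enumerate}
The statements $(E_i)$ do not mention $\XM$, so the definition is not circular.

\subsection{Proof that no cover of \texorpdfstring{$\XM$}{XM} is transitive}

Let $T$ be a tile set with at most $2^r$ colors such that $\pi_T(Y_T)=\XM$. Choose $N>4r$ with $T_N=T$.

\begin{lemma}\label{lem:fails}
At least one of the statements $(E_1),\dots,(E_{N^2})$ is false.
\end{lemma}

\begin{proof}
For $u\in\{0,1\}^G$, define a configuration $x_u$ as follows. Its filled cells form the quadrant $[0,\infty)^2$, and its red cells form $[0,N)\times\{0\}$. Its data bits on $G$ are given by $u$, and all its other bits are $0$. There is no finite block, so $x_u\in\XM$. Choose $y_u\in Y_T$ with $\pi_T(y_u)=x_u$.

Since $2^{N^2}>2^{4rN}$, there are $u\ne u'$ such that $y_u$ and $y_{u'}$ have the same boundary word on $G$. Let $y'$ be $y_u$ with the content of $G$ taken from $y_{u'}$. Then $y'\in Y_T$. Choose $i$ with $u(g_i)\ne u'(g_i)$. For every $s>N$, the restrictions of $y_u$ and $y'$ to $[-1,s)^2$ are extendable siblings with different data bits at $g_i$. So $(E_i)$ is false.
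\end{proof}

\begin{proposition}\label{prop:wander}
$Y_T$ has a wandering pattern and is not transitive.
\end{proposition}

\begin{proof}
Let $i$ be the least index for which $(E_i)$ is false. On all inputs that start with $N$ red cells and a white one, $\mathsf M$ makes the same moves. It passes the first $i-1$ tests, puts the pebbles on the coordinates of $g_i$, and never moves them again. So there is $s>N$ with the following property: every finite block of side at least $s$, with corner $p$ and such a bottom row, has target $p+g_i$.

Since $(E_i)$ is false, there are extendable sibling $s$-germs $\gamma$ and $\gamma'$ with different data bits at $g_i$. Suppose that $\gamma$, translated by $p$, occurs in some $y\in Y_T$. Replacing this occurrence by $\gamma'$ gives $y'\in Y_T$. The configurations $\pi_T(y)$ and $\pi_T(y')$ lie in $\XM$ and differ only in data bits. They therefore have the same blocks, the same targets and the same check bits.

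The block with corner $p$ has side at least $s$. If it were finite, \eqref{eq:parity} would force the two configurations to have the same data bit at $p+g_i$, which they do not. So this block is infinite. The same holds for every occurrence of $\gamma'$.

By Lemma~\ref{lem:blocks}, each tiling of the plane has at most one position at which $\gamma$ or $\gamma'$ occurs. Hence $\gamma$ is wandering. Also, $\gamma$ and $\gamma'$ are different patterns on the same set, so they cannot occur at the same position. Thus no tiling contains both.
\end{proof}

\subsection{Proof that \texorpdfstring{$\XM$}{XM} is strongly irreducible and sofic}

Nothing in this subsection depends on the choice of $\mathsf M$.

\begin{proposition}\label{prop:si}
$\XM$ is strongly irreducible with gap $3$. Its language is decidable, and its periodic points are dense.
\end{proposition}

\begin{proof}
Let $x,x'\in\XM$, and let $E,F$ be at distance at least $3$. Their neighborhoods $E^+,F^+$ of radius $1$ are disjoint. Let $z$ be equal to $x$ on $E^+$, to $x'$ on $F^+$, and to $(\mathrm{blank},0,0)$ elsewhere. Consider a finite block $B$ of $z$.

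Suppose that $B\subset E\cup F$. As $B$ is connected, it lies in one of the two sets, say $E$. Then $z$ and $x$ agree within distance $1$ of $B$. So $B$ is a block of $x$ with the same content, and it satisfies~\eqref{eq:parity}.

Otherwise $B$ has a cell outside $E\cup F$. If \eqref{eq:parity} fails for $B$, flip the check bit of this cell. Blocks are disjoint, and check bits affect neither blocks nor targets, so all these corrections can be made at once. The result lies in $\XM$ and agrees with $x$ on $E$ and with $x'$ on $F$.

Now take $E$ finite and $F$ empty. We see that a pattern on $E$ is in the language if and only if it extends to a configuration of $\XM$ that equals $(\mathrm{blank},0,0)$ outside $E^+$. This can be decided by exhaustive search. Repeating such an extension along a sufficiently sparse lattice gives a periodic configuration, whose blocks are translates of the blocks of the extension. So it lies in $\XM$.
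\end{proof}

\begin{proposition}\label{prop:sofic}
$\XM$ is a sofic shift.
\end{proposition}

\begin{proof}
We describe an SFT as a superposition of layers.

\layer{Layer 0: Base.} This is a configuration $x$ over $A$. The covering map keeps only this layer.

\layer{Layer 1: Regions.} Each cell is \emph{inside} or \emph{outside}, subject to four rules.
\begin{itemize}
\item Inside cells are filled.
\item The left and lower neighbors of an inside cell are inside or blank.
\item A filled cell whose left and lower neighbors are blank is inside.
\item No $2\times2$ window has exactly three inside cells.
\end{itemize}
By the last rule, the edge-connected components of inside cells are products of intervals. We call them \emph{regions}.

\layer{Layer 2: Diagonals.} Some inside cells are marked. Among the cells in the leftmost column or the bottom row of a region, exactly the lower left corner is marked. Two cells $q$ and $q+(1,1)$ of the same region are both marked or both unmarked. The right and upper neighbors of a marked cell are both inside or both outside. Consequently, a region with a lower left corner is a finite or infinite framed square, and its marked cells form its diagonal.

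\layer{Layer 3: Activity.} Each region is \emph{active} or \emph{idle}; this is a bit shared by adjacent inside cells. A marked cell whose right and upper neighbors are outside must be active. Thus all finite regions are active. The remaining layers are present only in active regions.

\layer{Layer 4: Maximality and parity.} A framed square $p+[0,s)^2$ is a block exactly when one of the following \emph{defects} is present: a cell of $p+([0,s]^2\setminus[0,s)^2)$ is blank, or one of $p+(-1,s)$ and $p+(s,-1)$ is filled. Each defect is visible from a neighboring cell in the top row or the rightmost column of the square. This layer accumulates two values, first along each row from left to right and then up the rightmost column. One records whether a defect has been seen, and the other is the parity of the check bits. At the upper right corner, a defect must have been seen.

\layer{Layer 5: Computation.} The rows of the region hold successive configurations of $\mathsf M$. The bottom row holds the initial configuration, with the shades of Layer~0 as input.

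\layer{Layer 6: Target.} The positions of the two pebbles in the top row determine two vertical lines through the region. A horizontal line passes through the cell where the second of them meets the diagonal. It crosses the first vertical line at the target. One more bit is constant on the region. It must equal the data bit at this crossing, and also the parity found by Layer~4 at the upper right corner.

\smallskip
Suppose that all rules are satisfied, and let $p$ be the corner of a finite block of $x$. By Layer~1, $p$ is the lower left corner of a region. This region is a framed square, so it is contained in the block. Hence it is finite and active. By Layer~4 it is the whole block, and Layers~4 to~6 give~\eqref{eq:parity}. So $x\in\XM$.

Conversely, let $x\in\XM$. Declare a cell to be inside if it lies in a block. By Lemma~\ref{lem:blocks}, the regions are exactly the blocks, and the rules of Layer~1 hold. Mark the diagonals, make the finite blocks active, and make the infinite block idle if there is one. Layers~4 to~6 can then be filled in as described.
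\end{proof}

Propositions~\ref{prop:wander}, \ref{prop:si} and~\ref{prop:sofic} prove Theorem~\ref{th:rec}.

\section{Proof of the second main result}\label{sec:comp}

Fix a nonempty $\Pi^0_1$ class $Q$ and a uniformly $\Pi^0_1$ sequence $\mathbf P=(P_1\subset P_2\subset\cdots)$ of nonempty classes. Both remaining theorems follow from the next statement.

\begin{proposition}\label{prop:main}
There is a sofic shift $\XP$ of zero entropy with these properties.
\begin{enumerate}
\item[(a)] $w(\XP)=w(Q)$.
\item[(b)] If a tile set $T$ has at most $2^r$ colors and $\pi_T(Y_T)\subset\XP$, then every $y\in Y_T$ computes a member of $P_{4r+1}$.
\item[(c)] For every $K\ge1$ there is an SFT $Y_K$ with a letter-to-letter map into $\XP$ and with $Y_K\le_w Q\times P_K$. For $K=1$ the map is onto.
\end{enumerate}
\end{proposition}

\subsection{Construction}

Our constraints use a system of coordinates. By compactness, some configurations will have no origin. The following \emph{ruler} makes all of those as hard to compute as possible.

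\begin{lemma}\label{lem:ruler}
There is an SFT $V$ with a letter-to-letter projection, called its \emph{visible part}, that is constant along columns. The visible part gives each column a sign in $\{-,0,+\}$ and says whether the column is \emph{marked}. Moreover:
\begin{enumerate}
\item[(a)] The signs are all $-$, or all $+$, or of the form $\cdots{-}{-}\,0\,{+}{+}\cdots$. In the last case, if the column of sign $0$ has coordinate $0$, the marked columns are those at $\pm2^m$ for $m\ge0$.
\item[(b)] If no column has sign $0$, then at most one column is marked, and the visible part computes a member of $\PA$.
\item[(c)] Some computable configuration of $V$ has a column of sign $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition on signs is local. A column of sign $0$ is unmarked and carries nothing else. We give the rules for positive columns; negative columns obey the mirror-image rules. Cut the positive columns into \emph{strips}, starting a new strip at each marked column. The two columns that follow a column of sign $0$ must be marked.

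\layer{Widths.} Each positive cell has a letter $\mathtt L$, $\mathtt D$ or $\mathtt R$, subject to three rules.
\begin{enumerate}
\item Within a strip, horizontally adjacent letters form one of $\mathtt{LL},\mathtt{LD},\mathtt{DR},\mathtt{RR}$. The first column of a strip contains no $\mathtt R$, and the last column contains no $\mathtt L$.
\item If columns $i$ and $i+1$ lie in the same strip, then $(i,j)$ has letter $\mathtt D$ if and only if $(i+1,j+1)$ does.
\item If $i$ is the last column of a strip, then $(i+1,j+1)$ has letter $\mathtt D$ only if $(i,j)$ does. Exactly every second $\mathtt D$ of column $i$ is continued in this way. This is enforced by a bit in column $i$ that flips at each $\mathtt D$.
\end{enumerate}
By the first rule, each row of a strip has at most one $\mathtt D$, and exactly one if the strip has finite width. In a strip of finite width $n$, the second rule makes this $\mathtt D$ move cyclically to the right as we go up. So each column has a $\mathtt D$ exactly once every $n$ rows. In a strip of infinite width, each column has at most one $\mathtt D$: otherwise, following the two diagonals in an unbounded direction, we would find two letters $\mathtt D$ in one row.

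The third rule now shows that two adjacent strips are both finite or both infinite, and that in the first case the right one is twice as wide as the left one. This gives (a). If all columns are positive, a finite strip would have infinitely many strips of decreasing width to its left. So there is no finite strip, and at most one column is marked.

\layer{Content.} By Theorem~\ref{th:degrees}, there is a nonempty effective shift $S$ on $\Z$ all of whose elements compute members of $\PA$. By Theorem~\ref{th:sim}, there is a tile set $Z$ whose tilings of the plane display exactly the elements of $S$, copied along columns. By including the label of each tile in its top and bottom colors, we may assume that vertically matching tiles have equal labels.

Each positive cell carries two tiles of $Z$. They form two layers $z$ and $z'$, whose labels are visible. In each strip, $z$ must be a tiling, and $z'$ must become a tiling when the order of the columns is reversed. In the last column of a strip we require $z=z'$. There are no constraints between different strips.

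If all columns are positive, some strip is unbounded to the left. If it is the whole plane, then $z$ is a tiling of the plane. Otherwise let $i_0$ be its last column. Placing $z(i,j)$ at $(i,j)$ for $i\le i_0$, and $z'(2i_0-i,j)$ at $(i,j)$ for $i\ge i_0$, gives a tiling of the plane. In both cases the visible part computes an element of $S$. The case of negative columns is symmetric, which proves (b).

For (c), put $\mathtt D$ at the cell $(i,j)$ with $2^m\le i<2^{m+1}$ exactly when $j\equiv i\pmod{2^m}$. This determines the other letters and the flipping bits. For a strip of width $n$, we need a $Z$-tiling of a vertical band of width $2n-1$, which we fold along its middle column. Such a tiling exists. By the pigeonhole principle there is a vertically periodic one, and we can find it by exhaustive search.
\end{proof}

A \emph{grid} consists of a configuration of $V$ and a configuration of the transpose of $V$. In a grid, both columns and rows have signs and marks. A grid is \emph{centered} if it has a column and a row of sign $0$, and then we take their crossing as the origin. The alphabet $A'$ of our shift consists of the visible symbols of grids, each together with one extra \emph{bit}.

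\paragraph{Fixing the questions and the passwords.}
A \emph{question} is a pair $(c,q)$, where $c\ge1$ and $q$ maps $\{0,1\}^\ell$ to $[0,c)$ for some $\ell$. For $f\in\{0,1\}^\N$, we write $q(f)$ for the value of $q$ on the first $\ell$ bits of $f$. Fix a computable sequence $(c_m,q_m)_{m\ge1}$ with $c_m\le m$ in which every question appears infinitely often. Put
\[
I_m=[2^m,2^{m+1}),\qquad G_m=I_m\times[0,2^m).
\]
The squares $G_m$ are pairwise disjoint. For $0\le h<c_m$, \emph{slot} $h$ of $G_m$ is the segment $I_m\times\{2^h\}\subset G_m$; see Figure~\ref{fig:slots}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.22]
\foreach \n in {2,4,8,16}{\draw[fill=black!8] (\n,0) rectangle (2*\n,\n);}
\foreach \j in {1,2,4,8}{\draw[black!55,dashed] (0,\j+0.5) -- (34,\j+0.5);}
\foreach \j in {1,2,4}{\fill[black!60] (16,\j+0.15) rectangle (32,\j+0.85);}
\draw[->] (0,0) -- (35,0);
\draw[->] (0,0) -- (0,16);
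\node at (24,12.5) {$G_4$};
\node at (12,6.5) {$G_3$};
\end{tikzpicture}
\caption{The squares $G_1,\dots,G_4$, the marked rows that meet them (dashed), and the slots of $G_4$ in the case $c_4=3$.}
\label{fig:slots}
\end{figure}

We shall choose a \emph{password} $\kappa_{m,h}\in\{0,1\}^{2^m}$ for each slot. A slot is \emph{correct} if its bits spell its password.

Let $T_1,T_2,\dots$ now be a computable list of the tile sets over $A'$. Let $r_e\ge0$ be the least integer such that $T_e$ has at most $2^{r_e}$ colors. Call a $T_e$-tiling of $G_m$ \emph{standard} if it is lexicographically first among the tilings with its boundary word.

\begin{lemma}\label{lem:passwords}
The passwords $\kappa_{m,h}$ can be chosen computably in $m$ and $h$ so that, for all $e\le m$, every standard $T_e$-tiling of $G_m$ has at most $4r_e$ correct slots.
\end{lemma}

\begin{proof}
Fix $m$, put $N=2^m$, and choose the $c_m$ passwords independently and uniformly at random. A given tiling of $G_m$ has more than $4r_e$ correct slots with probability at most $2^{c_m}2^{-(4r_e+1)N}$. By Lemma~\ref{lem:exchange}, there are at most $2^{4r_eN}$ standard $T_e$-tilings of $G_m$. Summing over these tilings and over $e\le m$, we fail with probability at most $m\,2^{m-N}\le 1/2$. So suitable passwords exist. The requirement is decidable, and we take the first choice that meets it.
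\end{proof}

\begin{definition}
$\XP$ is the set of pairs $(v,b)$ of the following kind. The first component is the visible part of a grid. The second is a map $b\colon\Z^2\to\{0,1\}$ that vanishes outside the marked rows. If the grid is centered, two more conditions are required.
\begin{enumerate}
\item[(C1)] The sequence $(b(i,-1))_{i\ge0}$ belongs to $Q$.
\item[(C2)] For every $c\ge1$ there is $f\in P_c$ such that slot $q_m(f)$ of $G_m$ is correct whenever $c_m=c$.
\end{enumerate}
\end{definition}

Among $n$ consecutive rows, $O(\log n)$ are marked. An $n\times n$ pattern is determined by $n$ column symbols, $n$ row symbols, and the bits on its marked rows. So there are $2^{O(n\log n)}$ such patterns, and the entropy is zero.

Every configuration of $\XP$ computes a member of $Q$. This follows from (C1) if it is centered, and from Lemma~\ref{lem:ruler}(b) otherwise. Conversely, let $u\in Q$. Take a computable centered grid, write $u$ on row $-1$, make \emph{every} slot correct, and set all other bits to $0$. Condition (C2) holds because each $P_c$ is nonempty. We obtain a configuration $x_u\in\XP$ that is computable from $u$. This proves Proposition~\ref{prop:main}(a).

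\subsection{Proof that the covers of \texorpdfstring{$\XP$}{XQP} are hard to compute}

\begin{proof}[Proof of Proposition~\ref{prop:main}(b)]
Let $T=T_e$ and $c=4r_e+1$. Since $P_c\subset P_{4r+1}$, it is enough to show that each $y\in Y_T$ computes a member of $P_c$. If $\pi_T(y)$ is not centered, then $y$ computes a member of $\PA$, and hence one of $P_c$. Otherwise, translate $y$ so that its origin is $(0,0)$.

For every $m\ge e$, replace the content of $G_m$ by the standard tiling with the same boundary word. By Lemma~\ref{lem:exchange}, the result $y'$ lies in $Y_T$, and it is computable from $y$. The configuration $x'=\pi_T(y')$ lies in $\XP$. It is still centered at $(0,0)$, because that cell has not changed.

For $m\ge e$, let $\Lambda_m\subset[0,c_m)$ be the set of correct slots of $G_m$ in $x'$. These sets are uniformly computable from $y$, and $|\Lambda_m|<c$ by Lemma~\ref{lem:passwords}. The class
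\[
W=\{f\in\{0,1\}^\N:\ q_m(f)\in\Lambda_m\text{ for all }m\ge e\text{ with }c_m=c\}
\]
is $\Pi^0_1$ relative to $y$. By (C2), applied to $x'$, it contains a member of $P_c$.

Suppose that $W$ contains $c$ different sequences $f_0,\dots,f_{c-1}$. They have different prefixes of some common length, so there is a question $(c,q)$ with $q(f_h)=h$ for all $h<c$. This question equals $(c_m,q_m)$ for some $m\ge e$. Then $\Lambda_m=[0,c)$, a contradiction. So $W$ is finite, and all its members are computable from $y$.
\end{proof}

\subsection{Proof that \texorpdfstring{$\XP$}{XQP} is sofic}

\begin{proof}[Proof of Proposition~\ref{prop:main}(c)]
The SFT $Y_K$ checks up to $K$ slots in each square $G_m$. It has the following layers.

\layer{Layer 0: Base.} This is a grid, including its hidden part, together with bits $b$ that vanish outside the marked rows. The map to $A'$ keeps the visible part of the grid and the bits.

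\layer{Layers 1 to $K$: Password tracks.} These layers live on the cells with a positive column sign and a nonnegative row sign. Each track has three components.
\begin{itemize}
\item A \emph{password bit} is constant along each column.
\item \emph{Pointers} may be placed freely on the row of sign $0$, and then they move upward deterministically. From an unmarked row, a pointer moves straight up. From a marked row, it moves up and one column to the left, except that it disappears if it is in the first column of its strip.
\item On each marked row, each strip has a \emph{flag}, shared by all its cells in that row. In the first column of the strip, the flag is raised exactly when a pointer is present. Wherever the flag is raised, $b$ must equal the password bit.
\end{itemize}
Assume that the grid is centered. We say that a track \emph{selects} slot $h$ of $G_m$ if its password bits on $I_m$ spell $\kappa_{m,h}$ and its only pointer on $I_m\times\{0\}$ is at $(2^m+h,0)$. This pointer moves left after each of the rows $2^0,\dots,2^{h-1}$, and it raises the flag on row $2^h$ only. So on the strip $I_m$ the track imposes exactly one condition: slot $h$ is correct.

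\layer{Layer $K+1$: Computation.} The cells with two nonnegative signs hold the space-time diagram of a Turing machine, which is not allowed to halt. Its head starts at the cell with two signs $0$. Its infinite input consists of the bits $b(i,-1)$ and the contents of the tracks along row $0$. It runs forever if and only if all of the following hold.
\begin{enumerate}
\item Condition (C1) is satisfied.
\item There is no pointer at $(1,0)$, and each track selects a slot of each square $G_m$.
\item If $c_m<K$, then every slot of $G_m$ is selected by some track.
\item For every $c\ge K$ there is $f\in P_c$ such that the first track selects slot $q_m(f)$ of $G_m$ whenever $c_m=c$.
\end{enumerate}
Such a machine exists because these conditions are $\Pi^0_1$. Indeed, the passwords are computable, and the quantifier on $f$ is a projection along $\{0,1\}^\N$.

\smallskip
We check that $Y_K$ maps into $\XP$. Only centered grids need attention, and there (C1) is enforced directly. For $c\ge K$, condition (C2) follows from item~4. For $c<K$, it holds because all the relevant slots are correct by item~3 and $P_c$ is nonempty.

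Next, $Y_1$ maps onto $\XP$. Let $x\in\XP$, and choose a grid with the visible part shown by $x$. If it is not centered, use no pointers, no raised flags, and a diagram without a head. If it is centered, choose $f_c\in P_c$ as in (C2) for each $c$, and let the track select slot $q_m(f_{c_m})$ of $G_m$. All rules are then satisfied. In particular, $\XP$ is a sofic shift.

Finally, let $u\in Q$ and $f\in P_K$. Start from the configuration $x_u$, in which every slot is correct, and from its computable grid. If $c_m<K$, distribute the slots of $G_m$ among the $K$ tracks, with repetitions. If $c_m\ge K$, let every track select slot $q_m(f)$. Item~4 holds because $f\in P_K\subset P_c$ for all $c\ge K$. The motion of the pointers, the flags and the diagram are then computed deterministically. The result is a configuration of $Y_K$ that is computable from $(u,f)$.
\end{proof}

\subsection{Proof of the classification}

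\begin{proof}[Proof of Theorem~\ref{th:comp}]
Apply Proposition~\ref{prop:main} with $Q=\{0,1\}^\N$ and $P_c=\PA$ for all $c$.
\end{proof}

\begin{lemma}\label{lem:filter}
Let $X$ be a nonempty sofic shift, and let $Y$ be a nonempty SFT with a continuous, shift-commuting map into $X$. Then every $\mathbf d\in\Ew$ with $\mathbf d\ge w(Y)$ lies in $\Cov(X)$. In particular, $\Cov(X)$ is closed upward. It is also closed under meets.
\end{lemma}

\begin{proof}
Let $Y'$ be a cover of $X$. By Theorem~\ref{th:degrees}, there is an SFT $Y''$ of degree $\mathbf d$. Then $(Y\sqcup Y')\times Y''$ is a cover of $X$, and its degree is $(w(Y)\wedge w(Y'))\vee\mathbf d=\mathbf d$. For meets, take the disjoint union of two covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
Clearly (ii) implies (i).

\layer{(iii) implies (ii).} Choose $Q$ of degree $\mathbf a$ and a sequence $\mathbf P$ that defines $\mathcal F$. By Proposition~\ref{prop:main}, the shift $\XP$ has zero entropy and degree $\mathbf a$, and $\Cov(\XP)\subset\mathcal F$. Conversely, let $\mathbf d\ge w(P_K)$. Since $w(P_K)\ge\mathbf a$, we have
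\[
w(Y_K)\le\mathbf a\vee w(P_K)=w(P_K)\le\mathbf d .
\]
So $\mathbf d\in\Cov(\XP)$ by Lemma~\ref{lem:filter}.

\layer{(i) implies (iii).} Covering maps are computable, so every cover has degree at least $\mathbf a$. List the tile sets over the alphabet of $X$ as $T_1,T_2,\dots$, and put
\[
J=\{e:\ Y_{T_e}\ne\emptyset\text{ and }\pi_{T_e}(Y_{T_e})\subset X\}.
\]
This set is $\Pi^0_2$. Indeed, nonemptiness is $\Pi^0_1$. For the inclusion, fix a tile set $T$ with $\pi_T(Y_T)=X$. By compactness, the inclusion holds if and only if for every $n$ there is $n'\ge n$ such that each $T_e$-tiling of $[-n',n']^2$ has, on $[-n,n]^2$, the labels of some $T$-tiling of that square. So there is a computable relation $R$ with
\[
e\in J\iff\forall k\,\exists t\ R(e,k,t).
\]

Write $\PA$ as the intersection of a computable decreasing sequence of clopen sets $U_t$. Let $D_{e,k}=U_t$ if $t$ is least with $R(e,k,t)$, and let $D_{e,k}=\PA$ if there is no such $t$. These classes are uniformly $\Pi^0_1$, and hence so are the products $D_e=\prod_k D_{e,k}$. If $e\in J$, we can find the least $t$ for each $k$, so $D_e$ has a computable member. If $e\notin J$, one of the factors is $\PA$. Therefore the classes
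\[
H_e=(Y_{T_e}\times D_e)\sqcup\PA
\]
are nonempty and uniformly $\Pi^0_1$, with $w(H_e)=w(Y_{T_e})$ for $e\in J$ and $w(H_e)=\mathbf 1$ otherwise.

Code each $H_e$ in $\{0,1\}^\N$, and put $P_c=\bigcup_{e\le c}0^e1H_e$. This sequence is increasing, and $w(P_c)=w(H_1)\wedge\dots\wedge w(H_c)$. By Lemma~\ref{lem:filter}, the effective filter that it defines is contained in $\Cov(X)$. Conversely, every cover is conjugate to $Y_{T_e}$ for some $e\in J$, and so its degree is at least $w(P_e)$.
\end{proof}

\section{Conclusion}

In the plane, a sofic shift need not pass on its recurrence or its computability to any cover. Both obstructions come from squares that can be filled in several visibly different ways with the same boundary word. In a cover of a minimal sofic shift, such a square would recur with bounded gaps, and exchanging its content would contradict minimality. Our method therefore says nothing about minimal shifts. Does every minimal sofic shift have a minimal cover, or at least a cover with a computable configuration?

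More generally, we do not know whether the shift in Theorem~\ref{th:comp} can be given a decidable language. It would also be interesting to describe the possible sets of Medvedev degrees of covers, as Theorem~\ref{th:class} does for Muchnik degrees.

\end{document}
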